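\documentclass[11pt,reqno]{amsproc}

\title{Stable equilibria of a uniaxial ferromagnet are domain walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\mez}{\tfrac12}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
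We classify the stable equilibria of the Landau--Lifshitz energy of an easy-axis ferromagnet in the plane. Nothing is assumed about their energy, gradient, topology or behavior at infinity. They are the uniform states and the straight domain walls, possibly with a uniform twist. This settles the planar stable De Giorgi problem for this system. In three dimensions, under quadratic energy growth, the nonuniform stable equilibria are given by a meromorphic function. In a nonzero, noncritical field along the axis, stable equilibria with bounded gradient are uniform in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

The magnetization of a ferromagnet is a unit vector field $m:\Rr^d\to\Ss^2$. We study a material with an easy axis $e_3$, placed in a constant field along that axis, and we neglect the stray field. The energy is
\begin{equation}\label{energy}
E(m)=\int \Big(\mez|\na m|^2+\tfrac K2(1-m_3^2)-hm_3\Big)dx,\qquad K\ge0,\quad h\in\Rr,\quad (K,h)\ne(0,0).
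\end{equation}
In 1935 Landau and Lifshitz \cite{LL} found the flat wall that separates two oppositely magnetized domains when $h=0$. It is natural to ask whether this energy supports any other stable texture, such as a curved wall, a network of walls, or a lattice or a disordered gas of skyrmions. Here we give a complete answer in the plane.

By an \emph{equilibrium} we mean a smooth map $m:\Rr^d\to\Ss^2$ that solves
\begin{equation}\label{EL}
\Delta m+|\na m|^2m+(Km_3+h)(e_3-m_3m)=0 .
\end{equation}
It is \emph{stable} if the second variation
\begin{equation}\label{def:Q}
Q(\vp)=\int\Big(|\na\vp|^2-|\na m|^2|\vp|^2-K\vp_3^2+m_3(Km_3+h)|\vp|^2\Big)dx
\end{equation}
is nonnegative for all $\vp\in C_c^\infty(\Rr^d;\Rr^3)$ with $\vp\cdot m=0$. We often describe $m$ by its stereographic coordinate
\[
w=\frac{m_1+im_2}{1-m_3}\in\Cc\cup\{\infty\}.
\]
For $h=0$, a \emph{plane wall} is a map $w=\exp(a\cdot x+b)$ with $a\in\Cc^d$, $a\cdot a=K$ and $b\in\Cc$. Throughout the paper the dot product on $\Cc^d$ is bilinear. After an isometry of space and a rotation of $m$ about $e_3$, a plane wall reads
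\begin{equation}\label{wall}
m_3=\tanh\big(\sqrt{K+k^2}\,x_1\big),\qquad m_1+im_2=e^{ikx_2}\sech\big(\sqrt{K+k^2}\,x_1\big),\qquad k\in\Rr .
\end{equation}
The wall of Landau and Lifshitz is the case of zero twist, $k=0$. Our main result is the following.

\begin{theo}\label{theo:2d}
An equilibrium on $\Rr^2$ is stable if and only if either $m\equiv\pm e_3$ with $K\pm h\ge0$, or $h=0$ and $m$ is a plane wall.
\end{theo}

In space a wall can carry strings, and the list is longer.

\begin{theo}\label{theo:3d}
Let $m\not\equiv\pm e_3$ be a stable equilibrium on $\Rr^3$ such that
\begin{equation}\label{growth}
\int_{B_R}\big(|\na m|^2+K(1-m_3^2)\big)dx\le CR^2\qquad\forall R\ge1.
\end{equation}
Then $h=0$, and there are orthonormal coordinates $y$ and a meromorphic function $f\not\equiv0$ on $\Cc$ such that
\begin{equation}\label{string}
w=e^{\sqrt K y_3}f(y_1+iy_2).
\end{equation}
If in addition $\na m$ is bounded, then $m$ is a plane wall. Conversely, for $h=0$ every map \eqref{string} is a stable equilibrium.
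\end{theo}

In a noncritical applied field, the energy growth condition and the restriction on the dimension can be replaced by a gradient bound.

\begin{theo}\label{theo:field}
Let $d\ge1$, $h\ne0$ and $|h|\ne K$. Every stable equilibrium on $\Rr^d$ with bounded gradient is $\pm e_3$.
\end{theo}

We also show that for $d\le3$ every nonconstant periodic equilibrium is linearly exponentially unstable for the Landau--Lifshitz--Gilbert dynamics, with any positive damping (Theorem \ref{theo:periodic}).

The classification of stable entire solutions is a form of De Giorgi's problem \cite{DG}. For the scalar Allen--Cahn equation, the planar case follows from the work of Berestycki, Caffarelli and Nirenberg \cite{BCN} and of Ghoussoub and Gui \cite{GG}. The case of $\Rr^3$ with quadratic energy growth is due to Ambrosio and Cabr\'e \cite{AC}. Savin \cite{Savin} treated minimizers up to dimension seven, and the recent preprint \cite{OpenAI} treats stable solutions in those dimensions. The scalar arguments rest on the maximum principle and on positive Jacobi fields, which are not available for \eqref{EL}. For planar Allen--Cahn systems, the recent classification results \cite{SS,Geng,AFWY} concern minimizers, whose energy grows at most linearly. Stability gives no such bound for \eqref{EL}, since the twist in \eqref{wall} is arbitrary. It is also strictly weaker than minimality (Remark \ref{rema:min}).

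For the ferromagnet, Derrick's scaling argument \cite{Derrick} excludes localized textures, which is why a chiral term is added to stabilize skyrmions \cite{Melcher}. That argument does not apply to textures of infinite energy. Instability of nonconstant equilibria in bounded convex domains is studied by Jimbo and Zhai \cite{JZ}, where the sign comes from the boundary. Walls in one dimension are studied for instance in \cite{GGRS}, and stable one-dimensional traveling profiles of the easy-plane equation were recently classified by Juneman, Li and Wei \cite{JLW}. We are not aware of an earlier classification of the stable solutions of \eqref{EL} on $\Rr^d$ for any $d\ge2$, even with bounded gradient.

Several ingredients of the proof are classical. Testing the second variation with symmetry fields turned by a complex structure goes back to Lawson and Simons \cite{LS}; for harmonic maps see Siu and Yau \cite{SY}. In this way one knows that stable harmonic maps from a closed manifold to $\Ss^2$ are harmonic morphisms \cite{BBBR,Chen,BW}. When $h=0$, an equilibrium lifts to a harmonic map on $\Rr^d\times\Ss^1$, and Proposition \ref{prop:basic} is a localized version of that computation. The solutions \eqref{string} and their Bogomolny decomposition were found by Gauntlett, Portugues, Tong and Townsend \cite{GPTT}. The main new step is the removal of every growth condition in the plane. It uses a duality argument in the spirit of H\"ormander's $L^2$ method \cite{Hormander}, in which stability itself supplies the a priori estimate.

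We do not know whether \eqref{growth} can be removed when $d=3$ and $h=0$, and we do not consider equilibria with singularities. The condition $K\ge0$ is necessary: for $K<0$ and $h=0$, one reads off from \eqref{def:Q} that the helices $(\cos kx_1,\sin kx_1,0)$ are stable when $k^2\le-K$.

The paper is arranged as follows.

In Section 2 we write \eqref{EL} in a moving frame, so that tangent vector fields become complex functions. We introduce a function $H$, quadratic in $\na m$, which vanishes on all the walls above.

In Section 3 we linearize. The antilinear part of the linearized operator is $\mez H$. On the other hand, $H$ is the sum of the squares of the Jacobi fields that come from translations and from the rotation about $e_3$. Multiplying these fields by $i$ and by a slowly varying cutoff gives a bound on $H$.

In Section 4 we determine the equilibria with $H=0$.

Section 5 concerns the plane. The cost of a cutoff is weighted by $|\na m|^2$, which may grow arbitrarily fast. We construct a corrector that removes this weight.

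Section 6 contains the proofs of the three theorems and of the instability of periodic equilibria. The stability of the walls is verified in Appendix A.

\section{The equation in a moving frame}

Let $m$ be an equilibrium on $\Rr^d$. It is real analytic by Morrey's theorem \cite{Morrey} on analytic elliptic systems. We abbreviate
\[
t=m_3,\qquad s=Km_3+h,\qquad u_j=\p_jm,\qquad X=e_3-m_3m .
\]
The fields $u_j$ and $X$ are tangent, that is, orthogonal to $m$, and $|X|^2=1-t^2$. For a tangent field $\vp$ we set
\[
i\vp=\vp\times m,\qquad D_j\vp=\p_j\vp+(\vp\cdot u_j)m .
\]
Since $\Rr^d$ is contractible, there is a smooth tangent field $e$ of unit length. We identify $\alpha e+\beta\,ie$ with the complex function $\alpha+i\beta$. Then the scalar product of two tangent fields is $\RE(\vp\bar\psi)$, and $D_j=\p_j+iA_j$ with smooth real $A_j$. We write
\[
\langle\vp,\psi\rangle=\RE\int\vp\bar\psi\,dx,\qquad \|\vp\|^2=\langle\vp,\vp\rangle .
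\]

\begin{lemm}
We have
\begin{gather}
D_ju_k=D_ku_j,\qquad \sum_jD_ju_j=-sX,\qquad D_jX=-tu_j,\label{structure}\\
\p_jt=\mez(\bar Xu_j+X\bar u_j),\qquad [D_j,D_k]=\mez(\bar u_ku_j-\bar u_ju_k).\label{curvature}
\end{gather}
\end{lemm}

\begin{proof}
The field $D_j\vp$ is the tangential part of $\p_j\vp$. This gives the first and third identities in \eqref{structure}, and the second is \eqref{EL}. Next, $\p_jt=e_3\cdot u_j=X\cdot u_j$. Finally, $D_jD_k\vp$ is the tangential part of $\p_j\p_k\vp$ plus $(\vp\cdot u_k)u_j$. Hence $[D_j,D_k]\vp=\RE(\bar u_k\vp)u_j-\RE(\bar u_j\vp)u_k$, and the terms in $\bar\vp$ cancel.
\end{proof}

The central quantity of the paper is
\begin{equation}\label{def:H}
H=\sum_{j=1}^du_j^2-KX^2,
\end{equation}
where the squares are those of complex numbers. The function $|H|$ and the map $\vp\mapsto H\bar\vp$ do not depend on the frame.

On a ball where $X\ne0$ we write $w=e^\Theta$ with $\Theta=\sigma+i\phi$. Then $m=(\sech\sigma\cos\phi,\sech\sigma\sin\phi,\tanh\sigma)$, whose derivatives in $\sigma$ and $\phi$ are $X$ and $iX$. Thus $u_j=(\p_j\Theta)X$, and \eqref{structure} gives
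\begin{equation}\label{mercator}
H=(\na\Theta\cdot\na\Theta-K)X^2,\qquad \Delta\Theta=t\,(\na\Theta\cdot\na\Theta-K)-h .
\end{equation}

\section{Linearization and symmetries}

For a tangent field $\vp$ we have $|\na\vp|^2=\sum_j|D_j\vp|^2+\sum_j(\vp\cdot u_j)^2$ and $\vp_3=\vp\cdot X$. Moreover, $(\vp\cdot u)^2=\mez|u|^2|\vp|^2+\mez\RE(\bar u^2\vp^2)$ for any tangent $u$. So \eqref{def:Q} becomes
\begin{equation}\label{split}
Q(\vp)=L(\vp)+\mez\RE\int\bar H\vp^2dx,
\end{equation}
where
\begin{equation}\label{def:L}
L(\vp)=\int\Big(\sum_j|D_j\vp|^2+\big(V-\mez|\na m|^2\big)|\vp|^2\Big)dx,\qquad V=ts-\tfrac K2|X|^2 .
\end{equation}
Note that $|V|\le K+|h|$. Since $2L(\vp)=Q(\vp)+Q(i\vp)$, \emph{stability implies $L\ge0$}. The operator associated with $Q$ is
\[
\cL\vp=-\sum_jD_jD_j\vp+\big(V-\mez|\na m|^2\big)\vp+\mez H\bar\vp .
\]
It is linear over $\Rr$ only. The symmetries of \eqref{energy} give $d+1$ solutions of $\cL Y=0$.

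\begin{lemm}\label{lemm:kernel}
Let $Y_0=i\sqrt KX$ and $Y_k=u_k$ for $1\le k\le d$. Then $\cL Y_k=0$ for all $k$, and
\[
\sum_{k=0}^dY_k^2=H,\qquad\sum_{k=0}^d|Y_k|^2=|\na m|^2+K|X|^2.
\]
\end{lemm}

\begin{proof}
The two sums are immediate. By \eqref{structure} and \eqref{curvature}, for $k\ge1$,
\begin{align*}
\sum_jD_jD_ju_k&=-D_k(sX)+\sum_j[D_j,D_k]u_j\\
&=-\tfrac K2\big(|X|^2u_k+X^2\bar u_k\big)+ts\,u_k+\mez\bar u_k\sum_ju_j^2-\mez|\na m|^2u_k ,
\end{align*}
which says that $\cL u_k=0$. In the same way,
\[
\sum_jD_jD_jX=-\sum_j(\p_jt)u_j+tsX=\big(V-\mez|\na m|^2\big)X-\mez H\bar X ,
\]
which says that $\cL(iX)=0$.
\end{proof}

\begin{prop}\label{prop:basic}
For every real Lipschitz function $\chi$ with compact support,
\begin{equation}\label{trace}
\sum_{k=0}^dQ(i\chi Y_k)=\int|\na\chi|^2\big(|\na m|^2+K|X|^2\big)dx-\int\chi^2|H|^2dx .
\end{equation}
In particular, if $m$ is stable, then
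\begin{equation}\label{basic}
\int\chi^2|H|^2dx\le\int|\na\chi|^2\big(|\na m|^2+K|X|^2\big)dx .
\end{equation}
\end{prop}

\begin{proof}
Testing $\cL Y_k=0$ against $\chi^2Y_k$ gives $Q(\chi Y_k)=\int|\na\chi|^2|Y_k|^2$. By \eqref{split},
\[
Q(i\chi Y_k)=Q(\chi Y_k)-\RE\int\chi^2\bar HY_k^2\,dx.
\]
Summing over $k$ and using Lemma \ref{lemm:kernel}, we obtain \eqref{trace}. Stability extends by density to compactly supported $H^1$ fields, so \eqref{basic} follows.
\end{proof}

\section{Equilibria with $H=0$}

By \eqref{mercator}, the condition $H=0$ leads to an overdetermined system, which we first solve locally.

\begin{lemm}\label{lemm:local}
Let $\Theta$ be a smooth complex function on a ball in $\Rr^d$ such that
\begin{equation}\label{eikonal}
\na\Theta\cdot\na\Theta=K,\qquad\Delta\Theta=-h .
\end{equation}
\begin{itemize}
\item[(i)] Necessarily $h=0$, and hence $K>0$.
\item[(ii)] If $d=2$, then $\Theta$ is affine.
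\item[(iii)] If $d=3$, there are orthonormal coordinates $y$ and a smaller ball on which
\[
\p_{y_1}\Theta+i\p_{y_2}\Theta=0,\qquad\p_{y_3}\Theta=\sqrt K .
\]
\end{itemize}
\end{lemm}

\begin{proof}
Let $v=\na\Theta$, and let $A$ be the Hessian of $\Theta$, a complex symmetric matrix. Differentiating $v\cdot v=K$ once and twice gives
\[
Av=0,\qquad (v\cdot\na)A=-A^2 .
\]
Therefore $(v\cdot\na)\tr A^k=-k\tr A^{k+1}$ for all $k\ge1$. As $\tr A=-h$ is constant, induction gives $\tr A^k=0$ for all $k\ge2$. All powers of $A^2$ thus have zero trace, so $A^2$ and $A$ are nilpotent. Then $h=-\tr A=0$, and $K>0$ because $(K,h)\neq(0,0)$. This proves (i).

Since $v\cdot v\ne0$, we have $\Cc^d=\Cc v\oplus v^\perp$, and the range of $A$ lies in $v^\perp$. If $d=2$, then $v^\perp$ is a line on which $A$ is nilpotent. Hence $A=0$, which is (ii).

Let $d=3$. We claim that on some ball there is a \emph{constant} vector $\ell\in\Cc^3\setminus\{0\}$ with
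\begin{equation}\label{null}
\ell\cdot\ell=0,\qquad\ell\cdot v=0 .
\end{equation}
If $A\equiv0$, then $v$ is constant, and we take any nonzero null vector in the complex plane $v^\perp$. Otherwise, some column $\ell(x)=A(x)e_j$ is nonzero on a ball. As $A$ is nilpotent on the plane $v^\perp$ and $Av=0$, we have $A^2=0$. Hence $A\ell=0$, and \eqref{null} holds by the symmetry of $A$. Differentiating \eqref{null},
\[
\p_k\ell\cdot\ell=0,\qquad\p_k\ell\cdot v=-\ell\cdot Ae_k=0 .
\]
The vectors $\ell$ and $v$ are independent, since only one of them is null. So the vectors orthogonal to both form a complex line, which is $\Cc\ell$ by \eqref{null}. Thus $\p_k\ell\in\Cc\ell$ for every $k$, and $\ell(x)$ is a scalar multiple of a constant vector. The claim follows.

After scaling, $\ell=\epsilon_1+i\epsilon_2$ with $\epsilon_1,\epsilon_2$ real and orthonormal. Complete them to an orthonormal basis and let $y_j=\epsilon_j\cdot x$. Then $\ell\cdot v=0$ is the first equation in (iii). It reduces $v\cdot v=K$ to $(\p_{y_3}\Theta)^2=K$, and we choose the sign of $\epsilon_3$ accordingly.
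\end{proof}

\begin{prop}\label{prop:H0}
Let $m\not\equiv\pm e_3$ be an equilibrium on $\Rr^d$ with $H=0$ on some ball. Then $h=0$. If $d=2$, then $m$ is a plane wall. If $d=3$, then $m$ has the form \eqref{string}.
\end{prop}

\begin{proof}
If $X$ vanished on the ball, $m$ would equal $e_3$ or $-e_3$ there, and so everywhere by analyticity. Hence $X\ne0$ on a smaller ball, where \eqref{mercator} gives \eqref{eikonal}. Lemma \ref{lemm:local} yields $h=0$. For $d=2$ it shows that $m$ agrees with a plane wall on a ball, and so on $\Rr^2$. For $d=3$ it shows that
\begin{equation}\label{BPS}
\p_{y_1}m+\p_{y_2}m\times m=0,\qquad\p_{y_3}m=\sqrt K(e_3-m_3m)
\end{equation}
on a ball, and so on $\Rr^3$. The first equation says that $f=w|_{y_3=0}$ is a holomorphic map into the Riemann sphere. The second is an ordinary differential equation with flow $w\mapsto e^{\sqrt Ky_3}w$. This proves \eqref{string}, and $f\not\equiv0,\infty$ because $m\not\equiv\pm e_3$.
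\end{proof}

\section{Correction of the cutoff in the plane}

In this section $d=2$, and $C$ denotes constants that depend only on $K$ and $h$. Our goal is the following substitute for \eqref{basic}, whose right side does not involve $m$.

\begin{theo}\label{theo:hardy}
If $m$ is a stable equilibrium on $\Rr^2$, then for all real $\chi\in C_c^\infty(\Rr^2)$,
\begin{equation}\label{hardy}
\int\frac{|H|^2}{1+|\na m|^2}\,\chi^2dx\le C\int|\na\chi|^2dx .
\end{equation}
\end{theo}

\subsection{A first-order form of the second variation}

Set
\[
\p_\pm=\p_1\pm i\p_2,\qquad D_\pm=D_1\pm iD_2,\qquad p=u_1-iu_2,\qquad q=u_1+iu_2 .
\]
Then $H=pq-KX^2$, and \eqref{structure}, \eqref{curvature} give
\begin{equation}\label{complex}
D_-q=-sX,\qquad D_+X=-tq,\qquad2\p_-t=\bar Xp+X\bar q .
\end{equation}
We also have the product rule
\begin{equation}\label{product}
\p_-(\vp\bar\psi)=(D_-\vp)\bar\psi+\vp\,\overline{D_+\psi}.
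\end{equation}
In particular, $\langle D_-\vp,\psi\rangle=-\langle\vp,D_+\psi\rangle$ if one of the two fields has compact support.

Let $\omega=\IM(\bar u_1u_2)$, so that $|p|^2=|\na m|^2+2\omega$ and $|q|^2=|\na m|^2-2\omega$. By \eqref{curvature}, $[D_1,D_2]=-i\omega$, whence $D_\pm D_\mp=D_1^2+D_2^2\mp\omega$. Integrating by parts in \eqref{def:L}, we obtain two expressions for $L$:
\begin{align}
L(\vp)&=\|D_-\vp\|^2-\mez\|p\vp\|^2+\int V|\vp|^2dx,\label{L-}\\
L(\vp)&=\|D_+\vp\|^2-\mez\|q\vp\|^2+\int V|\vp|^2dx.\label{L+}
\end{align}

\begin{lemm}\label{lemm:dirac}
For $\vp,\psi\in C_c^\infty(\Rr^2;\Cc)$, let $F=D_-\vp+s\psi$ and $G=D_+\psi+t\vp$. Then
\begin{multline}\label{dirac}
L(\vp)+KL(\psi)+\mez\|p\vp-KX\psi\|^2+\tfrac K2\|X\vp-q\psi\|^2\\
=\|F\|^2+K\|G\|^2+h\big(\langle G,\vp\rangle-\langle F,\psi\rangle\big).
\end{multline}
\end{lemm}

\begin{proof}
We use \eqref{L-} for $\vp$ and \eqref{L+} for $\psi$. Since $V+\frac K2|X|^2=ts$, the left side equals
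\[
\|D_-\vp\|^2+K\|D_+\psi\|^2+\int ts\big(|\vp|^2+K|\psi|^2\big)dx-K\RE\int(\bar Xp+X\bar q)\vp\bar\psi\,dx .
\]
By \eqref{complex} and \eqref{product}, the last term, with its sign, is $2K\langle D_-\vp,t\psi\rangle+2K\langle D_+\psi,t\vp\rangle$.

On the right side we have
\begin{align*}
\|F\|^2&=\|D_-\vp\|^2+2K\langle D_-\vp,t\psi\rangle+2h\langle D_-\vp,\psi\rangle+\int s^2|\psi|^2dx,\\
K\|G\|^2&=K\|D_+\psi\|^2+2K\langle D_+\psi,t\vp\rangle+\int Kt^2|\vp|^2dx,\\
h\big(\langle G,\vp\rangle-\langle F,\psi\rangle\big)&=-2h\langle D_-\vp,\psi\rangle+\int\big(ht|\vp|^2-hs|\psi|^2\big)dx .
\end{align*}
We add these lines and use $Kt^2+ht=ts$ and $s^2-hs=Kts$.
\end{proof}

\subsection{The corrector}

By \eqref{complex}, the pair $(\vp,\psi)=(q,X)$ has $F=G=0$. Cutting it off creates the errors $F=q\,\p_-\chi$ and $G=X\p_+\chi$. The second is harmless, because $|X|\le1$. The first may be very large. We show that, up to a small remainder, it is $D_-$ of a small field.

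\begin{lemm}\label{lemm:corrector}
Let $m$ be stable. For every real $\chi\in C_c^\infty(\Rr^2)$ there exists $\eta\in C_c^\infty(\Rr^2;\Cc)$ such that
\begin{equation}\label{corrector}
\|q\,\p_-\chi-D_-\eta\|+\|\eta\|\le C\|\na\chi\| .
\end{equation}
\end{lemm}

\begin{proof}
We first claim that, with $C_0^2=2(1+K+|h|)$,
\begin{equation}\label{apriori}
\|qf\|^2\le C_0^2\big(\|D_+f\|^2+\|f\|^2\big)\qquad\text{whenever }f,\ D_+f\in L^2(\Rr^2).
\end{equation}
For compactly supported $f\in H^1$ this follows from $L(f)\ge0$ and \eqref{L+}. In general $\p_+f\in L^2_{loc}$, so $f\in H^1_{loc}$ by ellipticity. Let $\zeta_R=\zeta(\cdot/R)$, where $\zeta\in C_c^\infty$ equals $1$ near the origin. Then $\zeta_Rf\to f$ and
\[
D_+(\zeta_Rf)=\zeta_RD_+f+(\p_+\zeta_R)f\to D_+f\quad\text{in }L^2 .
\]
Fatou's lemma now gives \eqref{apriori}.

In the real Hilbert space $L^2\times L^2$, let $\Gamma$ be the closure of $\{(D_-\eta,\eta):\eta\in C_c^\infty(\Rr^2;\Cc)\}$. Let $\delta$ be the distance from $(q\,\p_-\chi,0)$ to $\Gamma$, and let $(f,g)$ be the orthogonal projection of this vector onto $\Gamma^\perp$. Orthogonality to $\Gamma$ means that $D_+f=g$ in the sense of distributions. Since $|\p_-\chi|=|\na\chi|$, we deduce from \eqref{apriori} that
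\[
\delta^2=\|f\|^2+\|g\|^2=\langle q\,\p_-\chi,f\rangle\le\|\na\chi\|\,\|qf\|\le C_0\|\na\chi\|\,\delta .
\]
Hence $\delta\le C_0\|\na\chi\|$. If $\chi\not\equiv0$, a nearly optimal $\eta$ satisfies \eqref{corrector}. If $\chi\equiv0$ we take $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:hardy}]
With $\eta$ from Lemma \ref{lemm:corrector}, we apply Lemma \ref{lemm:dirac} to
\[
\vp=\chi q-\eta,\qquad\psi=\chi X .
\]
By \eqref{complex},
\[
F=q\,\p_-\chi-D_-\eta,\qquad G=X\p_+\chi-t\eta,\qquad p\vp-KX\psi=\chi H-p\eta .
\]
Thus $\|F\|+\|G\|\le C\|\na\chi\|$.

The last term in \eqref{dirac} needs care, because $\vp$ and $\psi$ are not small. We have
\begin{align*}
\langle G,\vp\rangle&=\langle X\p_+\chi,\chi q\rangle-\langle t\eta,\chi q\rangle-\langle G,\eta\rangle,\\
\langle F,\psi\rangle&=\langle q\,\p_-\chi,\chi X\rangle+\langle\eta,D_+(\chi X)\rangle
=\langle q\,\p_-\chi,\chi X\rangle-\langle t\eta,\chi q\rangle+\langle X\p_+\chi,\eta\rangle .
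\end{align*}
The first terms in these two expressions are equal, since their integrands are complex conjugates. So are the second terms. Therefore
\[
\big|\langle G,\vp\rangle-\langle F,\psi\rangle\big|=\big|\langle G+X\p_+\chi,\eta\rangle\big|\le C\|\na\chi\|^2 .
\]
As $L\ge0$ and $K\ge0$, identity \eqref{dirac} yields $\|\chi H-p\eta\|\le C\|\na\chi\|$. Finally, $|p|^2\le2|\na m|^2$ implies
\[
\frac{\chi^2|H|^2}{1+|\na m|^2}\le2|\chi H-p\eta|^2+4|\eta|^2 ,
\]
and \eqref{hardy} follows by integration.
\end{proof}

\section{Proof of the main results}

For $R\ge 2$ let $\chi_R$ be the logarithmic cutoff, equal to $1$ on $B_R$, to $2-\log|x|/\log R$ on $B_{R^2}\setminus B_R$, and to $0$ elsewhere.

\subsection{The plane}

\begin{proof}[Proof of Theorem \ref{theo:2d}]
Let $m$ be stable. By mollification, \eqref{hardy} holds for $\chi_R$. Since $\|\na\chi_R\|^2=2\pi/\log R\to0$, we get $H\equiv0$. By Proposition \ref{prop:H0}, either $m\equiv\pm e_3$, or $h=0$ and $m$ is a plane wall.

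For $m\equiv\pm e_3$ we have $Q(\vp)=\int|\na\vp|^2+(K\pm h)|\vp|^2$, which is nonnegative exactly when $K\pm h\ge0$. Plane walls are stable by Proposition \ref{prop:stable}.
\end{proof}

\subsection{Three dimensions}

\begin{proof}[Proof of Theorem \ref{theo:3d}]
We take $\chi=\chi_R$ in \eqref{basic} and cover $B_{R^2}\setminus B_R$ by $O(\log R)$ dyadic shells. By \eqref{growth}, each contributes $O((\log R)^{-2})$ to the right side. Hence $H\equiv0$, and Proposition \ref{prop:H0} gives $h=0$ and \eqref{string}.

Where $f\ne0,\infty$ we have
\[
|\na m|^2=|X|^2\big(K+2|f'/f|^2\big),
\]
and the corresponding line parallel to the $y_3$-axis contains a point with $|w|=1$, that is, $|X|=1$. So if $\na m$ is bounded, the meromorphic function $f'/f$ is bounded, hence constant. Then $\log w$ is affine and $m$ is a plane wall. The converse statement is Proposition \ref{prop:stable}.
\end{proof}

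\subsection{Nonzero field}

\begin{proof}[Proof of Theorem \ref{theo:field}]
In this proof constants may depend on $m$ and $d$. Since $\na m$ is bounded, interior elliptic estimates for \eqref{EL} bound all derivatives of $m$ on $\Rr^d$. Set
\[
\mu=\big|K-|h|\big|>0,\qquad\mathcal E=|\na m|^2+\mu|X|^2,\qquad\rho(x)=\int_{B_1(x)}|H|^2 .
\]
We claim that there exists $\varepsilon>0$ such that
\begin{equation}\label{good}
\rho(x)<\varepsilon\quad\Longrightarrow\quad t^2\ge\mez\ \text{ and }\ ts-|\na m|^2\ge\tfrac\mu2\ \text{ at }x .
\end{equation}
Otherwise the conclusion fails at points $x_n$ with $\rho(x_n)\to0$. A subsequence of $m(\cdot+x_n)$ converges in $C^\infty_{loc}$ to an equilibrium $m_\infty$ with $H=0$ on $B_1$. It is stable, as one sees by projecting a test field for $m_\infty$ onto the tangent planes of $m(\cdot+x_n)$. Since $h\ne0$, Proposition \ref{prop:H0} gives $m_\infty\equiv\pm e_3$. Stability forces $K\pm h\ge0$, and then $K\pm h\ge\mu$. So $t^2\to1$ and $ts-|\na m|^2\to K\pm h\ge\mu$ at the points $x_n$, a contradiction.

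The horizontal part $m'=(m_1,m_2)$ satisfies $|m'|=|X|$ and $\Delta m'=(ts-|\na m|^2)m'$. Hence
\[
\Delta|X|^2=2|\na m'|^2+2\big(ts-|\na m|^2\big)|X|^2 .
\]
If $t^2\ge\mez$, the identity $t\,\p_jt=-m'\cdot\p_jm'$ gives $2|\na m'|^2\ge|\na m|^2$. By \eqref{good} we conclude that $\mathcal E\le\Delta|X|^2$ wherever $\rho<\varepsilon$. Elsewhere we use that $\mathcal E-\Delta|X|^2$ is bounded. Altogether,
\begin{equation}\label{pointwise}
\mathcal E\le\Delta|X|^2+C\rho\quad\text{on }\Rr^d .
\end{equation}

For $0<\delta\le1$ let $\chi=\exp(-\delta\sqrt{1+|x|^2})$. With constants independent of $\delta$, we have $|\na\chi|\le\delta\chi$, $|\Delta\chi^2|\le C\delta\chi^2$, and $\chi(x)\le C\chi(y)$ for $|x-y|\le1$. Inequality \eqref{basic} extends to this $\chi$ by truncation, since $\na m$ is bounded. Multiplying \eqref{pointwise} by $\chi^2$ and integrating, we find
\[
\int\chi^2\mathcal E\,dx\le C\delta\int\chi^2|X|^2dx+C\int\chi^2|H|^2dx\le C(\delta+\delta^2)\int\chi^2\mathcal E\,dx<\infty .
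\]
For small $\delta$ this forces $\mathcal E\equiv0$, that is, $m\equiv\pm e_3$.
\end{proof}

\subsection{Instability of periodic equilibria}

The Landau--Lifshitz--Gilbert equation with damping $\alpha>0$ is
\[
\p_\tau m=-m\times B-\alpha\,m\times(m\times B),\qquad B=\Delta m+(Km_3+h)e_3 .
\]
Its right side is $(\alpha+i)$ times the tangential part of $B$. So its linearization about an equilibrium is the parabolic system
\begin{equation}\label{LLG}
\p_\tau\vp=-(\alpha+i)\cL\vp .
\end{equation}

\begin{theo}\label{theo:periodic}
Let $d\le3$, and let $m$ be a nonconstant equilibrium on a flat torus $\mathbb T=\Rr^d/\Lambda$. The lowest eigenvalue of $\cL$ on $\mathbb T$ satisfies
\[
\lambda_1\le-\frac{\int_{\mathbb T}|H|^2}{\int_{\mathbb T}\big(|\na m|^2+K|X|^2\big)}<0 .
\]
For every $\alpha>0$, equation \eqref{LLG} has a solution that grows exponentially in $L^2(\mathbb T)$.
\end{theo}

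\begin{proof}
Suppose that $H\equiv0$. We view $m$ as a periodic map on $\Rr^3$. By Proposition \ref{prop:H0} it has the form \eqref{string} with $K>0$, so $\p_{y_3}m_3=\sqrt K|X|^2$. The left side has mean zero. Hence $X\equiv0$ and $m$ is constant, a contradiction. Thus $H\not\equiv0$.

Identity \eqref{trace} does not depend on the frame, and its proof applies on $\mathbb T$ with $\chi=1$. It gives
\[
\lambda_1\sum_k\|Y_k\|^2\le\sum_kQ(iY_k)=-\int_{\mathbb T}|H|^2,
\]
which is the first assertion.

The operator $\cL$ is self-adjoint with compact resolvent. Let $-\nu$ be its negative eigenvalue closest to zero. Every eigenvalue satisfies $\lambda^2\ge-\nu\lambda$, so $\|\cL\vp\|^2\ge-\nu Q(\vp)$. Along \eqref{LLG},
\[
-\frac d{d\tau}Q(\vp)=2\alpha\|\cL\vp\|^2\ge-2\alpha\nu\,Q(\vp).
\]
Choosing smooth initial data with $Q(\vp(0))<0$, we obtain
\[
|\lambda_1|\,\|\vp(\tau)\|^2\ge-Q(\vp(\tau))\ge e^{2\alpha\nu\tau}|Q(\vp(0))|. \qedhere
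\]
\end{proof}

\appendix
\section{Stability of the walls}

The argument below is the Bogomolny decomposition of \cite{GPTT}.

\begin{prop}\label{prop:stable}
Let $h=0$. The maps \eqref{string} are stable equilibria on $\Rr^3$, and the plane walls are stable equilibria on $\Rr^2$.
\end{prop}

\begin{proof}
For any smooth map $\Rr^3\to\Ss^2$ we have, in the coordinates $y$,
\[
|\na m|^2+K|X|^2=|u_1+iu_2|^2+|u_3-\sqrt KX|^2+2\IM(\bar u_1u_2)+2\sqrt K\,\p_3m_3 .
\]
On each plane $y_3=\text{const}$, the form $\IM(\bar u_1u_2)\,dy_1\wedge dy_2$ is the pullback of an area form of $\Ss^2$. By Stokes' theorem, a smooth deformation supported inside a cube does not change the integrals of the last two terms over that cube. A map \eqref{string} is smooth and satisfies \eqref{BPS}, so both squares vanish for it. It therefore minimizes the energy among such deformations, and so it is a stable equilibrium.

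Extend a plane wall on $\Rr^2$ to $\Rr^3$, independently of $x_3$. Lemma \ref{lemm:local}(iii), applied to the affine function $\Theta=a\cdot x+b$, shows that the extension has the form \eqref{string}. We test its stability with $R^{-1/2}\zeta(x_3/R)\vp(x_1,x_2)$, where $\zeta\in C_c^\infty(\Rr)$ and $\int\zeta^2=1$. Letting $R\to\infty$ gives $Q(\vp)\ge0$.
\end{proof}

\begin{rema}\label{rema:min}
A wall \eqref{wall} with $k\ne0$ does not minimize the energy among all compactly supported changes. Its energy per unit length is $2\kappa$, where $\kappa=\sqrt{K+k^2}$. Take a large $R$ with $kR\in2\pi\mathbb Z$. On $[-R,R]^2$ consider $\tilde w=\exp(\beta(x_2)x_1)$, where $\beta=\sqrt K$ for $|x_2|\le R-1$ and $\beta$ rises linearly to $\kappa$ at $x_2=\pm R$. This map agrees with the wall for $x_2=\pm R$. Near $x_1=\pm R$ both maps are exponentially close to the same pole, so they can be joined at a cost $o(1)$. The resulting energy is $4\sqrt KR+O(1)$, against $4\kappa R+o(1)$ for the wall. By Theorem \ref{theo:2d}, every nonconstant smooth minimizer on $\Rr^2$ is therefore an untwisted wall.
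\end{rema}

\end{document}
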